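\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\bR{\mathbb{R}}
\newcommand\bZ{\mathbb{Z}}
\newcommand\E{\mathbb{E}}
\newcommand\cD{\mathcal{D}}
\newcommand\cN{\mathcal{N}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[Metric entropy and trace class Hessians]
{Metric entropy and classical solvability of elliptic equations
with H\"older data on Wiener spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Laplacian on an abstract Wiener space is the trace of the Hessian
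along the Cameron--Martin space. Gross proved in 1967 that Lipschitz data
produce trace class Hessians. For H\"older data only Hilbert--Schmidt
bounds have been available. We show that $\lambda u-\frac12\Delta u=f$ has
a solution with trace class Hessian for every bounded $\alpha$-H\"older $f$
if and only if
$\int_0^\infty\varepsilon^{\alpha-1}\sqrt{\log\cN(\varepsilon)}\,d\varepsilon<\infty$,
where $\cN$ is the covering number of the dual unit ball in the
Cameron--Martin norm. Up to a factor depending only on $\alpha$, this
integral is the best constant in a Schauder estimate in the trace norm.
On the classical Wiener space the condition is $\alpha>1/2$. For some
Gaussian measures on Hilbert space it fails for every $\alpha<1$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper determines the infinite-dimensional spaces on which a H\"older
continuous free term is enough for the classical solvability of
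\begin{equation}\label{eq:main}
\lambda u-\tfrac12\Delta u=f,\qquad \Delta u=\tr D^2u .
\end{equation}
Here $u$ and $f$ are functions on a Banach space $X$ carrying a Gaussian
measure, and $D^2u$ is the Hessian along the Cameron--Martin space $H$.
For the Gross Laplacian $\Delta u$ to be defined independently of a basis,
$D^2u$ has to be of trace class.

Gross \cite{Gr} obtained trace class Hessians for the heat and Poisson
equations with Lipschitz data. Piech \cite{Pi} showed in 1972 that for
H\"older data the Hessian of the potential is Hilbert--Schmidt. Schauder
estimates in the operator norm or for individual derivatives were later
proved in \cite{CD}, \cite{ABP} and \cite{LR}, and Hilbert--Schmidt
estimates in \cite{PZ}. For Ornstein--Uhlenbeck operators see \cite{DP} and
\cite{CL}. None of these estimates makes the trace in \eqref{eq:main} well
defined, so they concern generalized solutions. To our knowledge it has
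remained undecided whether ``Lipschitz'' in Gross's theorem can be replaced
with ``H\"older'', as it can in finite dimensions. The answer depends on the
space and on the exponent. We give a necessary and sufficient condition,
with no restriction on the geometry of $X$.

Section \ref{sec:example} shows the obstruction on an explicit function in
$\bR^{2m}$. Section \ref{sec:main} contains the main results, Theorems
\ref{thm:main} and \ref{thm:est}. In Corollary \ref{cor:hilbert} the
criterion is expressed through the eigenvalues of the covariance when $X$ is
a Hilbert space, and Example \ref{ex:wiener} treats the classical Wiener
space. The two halves of Theorem \ref{thm:est} are proved in Sections
\ref{sec:upper} and \ref{sec:lower}, and Theorem \ref{thm:main} is deduced
from them in Section \ref{sec:proof}. Section \ref{sec:ext} deals with
other operators and other Schatten classes.

The upper estimate refines Gross's argument by using, in place of the mean
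of the norm, the Gaussian width of a small part of the dual ball. Most of
the work is in the lower estimate, where the example of Section
\ref{sec:example} has to be reproduced in a space with an arbitrary norm. We
do this by averaging a gradient field over random shifts, which keeps its
values in a given convex set, until it is almost linear. The device of
isolating the linear part by a signed combination of such averages comes
from Pisier's work on $K$-convexity; see \cite[Chapter 2]{Ps}.

Throughout, $\alpha\in(0,1)$. For an operator $T$ on $H$ we denote by
$\|T\|_{\rm op}$ its operator norm and by $\|T\|_p\in[0,\infty]$ its norm in
the Schatten class $S_p$. Thus $S_1$ is the trace class and $S_2$ is the
Hilbert--Schmidt class. If $T$ is symmetric, then
\begin{equation}\label{eq:dual}
\|T\|_1=\sup\{\tr(AT):\ A\text{ symmetric of finite rank},\
\|A\|_{\rm op}\le1\}.
\end{equation}
By $C^\alpha_b(X)$ we mean the Banach space of functions with finite norm
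$\sup|f|+[f]_\alpha$, where
$$
[f]_\alpha=\sup_{x\ne y}\frac{|f(x)-f(y)|}{\|x-y\|^\alpha}
$$
and $\|\cdot\|$ is the norm of $X$. Constants $C$ may change from line to
line. They never depend on $X$ or on the Gaussian measure.

\section{A finite-dimensional example}\label{sec:example}

Write the points of $\bR^{2m}$ as $x=(x',x'')$ with $x',x''\in\bR^m$, and
let $G=(G',G'')$ be a standard Gaussian vector. We measure H\"older
continuity in the norm $\|x\|=|x|/\sqrt m$, for which $\E\|G\|\le\sqrt2$. Put
$$
\Phi(x)=|x'|-|x''|,\qquad f=m^{-\alpha/2}\max(-2,\min(\Phi,2)).
$$
Then $\sup|f|+[f]_\alpha\le C$. The bounded solution of
$u-\frac12\Delta u=f$ is
$$
u(x)=\int_0^\infty e^{-t}\,\E f(x+\sqrt t\,G)\,dt .
$$
Let $Ax=(x',-x'')$. Since $(D\Phi(x),Ax)=|x'|+|x''|$, integration by parts
gives
$$
\tr(AD^2u(0))=m^{-\alpha/2}\int_0^\infty e^{-t}t^{-1/2}\,
\E\big[(|G'|+|G''|)I_{\sqrt t|\Phi(G)|<2}\big]\,dt .
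$$
The variable $\Phi(G)$ has mean zero and variance at most $2$, while $|G'|$
is of order $\sqrt m$. Hence
$$
\|D^2u(0)\|_1\ge m^{(1-\alpha)/2}/C,
$$
which is unbounded in $m$ because $\alpha<1$.

It matters here that $\Phi$ is homogeneous and has mean zero. This is why
one truncation serves all $t\in(0,1)$ at once. In Section \ref{sec:lower} the
functions $|x'|$ and $|x''|$ will be replaced with maxima of two finite
families of linear functionals.

\section{General setting and main results}\label{sec:main}

Let $X\ne\{0\}$ be a separable real Banach space and let $G$ be a centered
Gaussian vector in $X$ with full support. Its Cameron--Martin space $H$ has
inner product $(\cdot,\cdot)$ and norm $|\cdot|$, and we make the usual
identifications $X^*\subset H\subset X$; see \cite{Bo}. The map
$\xi\mapsto\xi(G)$ on $X^*$ extends to a linear isometry $h\mapsto(h,G)$ from
$H$ into the centered Gaussian variables. If $A=\sum_ia_ie_i\otimes e_i$ has
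finite rank, we set $AG=\sum_ia_i(e_i,G)e_i$.

Denote by $K$ the closed unit ball of $X^*$. It is a compact convex
symmetric subset of $H$. Let $\sigma=\max_{\xi\in K}|\xi|$, let
$\cN(\varepsilon)$ be the least number of closed balls of $H$ of radius
$\varepsilon$ that cover $K$, and put
$$
J_\alpha=\int_0^\infty\varepsilon^{\alpha-1}
\sqrt{\log\cN(\varepsilon)}\,d\varepsilon\in(0,\infty].
$$

For bounded Borel $f$ set $P_tf(x)=\E f(x+\sqrt t\,G)$. The letter $D$
denotes the Fr\'echet derivative along $H$. It is known (\cite{Gr},
\cite{Ku}) that for $t>0$ the function $P_tf$ is infinitely differentiable
along $H$ and
\begin{align}
(DP_tf(x),h)&=t^{-1/2}\,\E f(x+\sqrt t\,G)(h,G),\label{eq:d1}\\
(D^2P_tf(x)h,k)&=t^{-1}\,\E f(x+\sqrt t\,G)\big[(h,G)(k,G)-(h,k)\big].
\label{eq:d2}
\end{align}
By Bessel's inequality,
\begin{equation}\label{eq:hs}
|DP_tf|\le t^{-1/2}\sup|f|,\qquad
\|D^2P_tf(x)\|_2^2\le2t^{-2}\Var f(x+\sqrt t\,G).
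\end{equation}

Let $\nu$ be a probability measure on $(0,\infty)$ such that
\begin{equation}\label{eq:nu}
\int t^{\alpha/2-1}\,\nu(dt)<\infty,
\end{equation}
and put $P_\nu f=\int P_tf\,\nu(dt)$. If $f\in C^\alpha_b(X)$, the variance
in \eqref{eq:hs} is at most $[f]_\alpha^2t^\alpha\E\|G\|^{2\alpha}$.
Therefore $P_\nu f$ can be differentiated twice along $H$ under the integral
sign, and $f\mapsto D^2P_\nu f(x)$ is a bounded map from $C^\alpha_b(X)$ to
$S_2$. In particular this applies to the generalized solution of
\eqref{eq:main},
$$
R_\lambda f=\int_0^\infty e^{-\lambda t}P_tf\,dt,\qquad\lambda>0 .
$$

\begin{definition}
The class $\cD$ consists of the bounded continuous functions $u$ on $X$ that
are twice differentiable along $H$ and for which $D^2u$ is a bounded
continuous map from $X$ to $S_1$. A \emph{classical solution} is a function
$u\in\cD$ satisfying \eqref{eq:main} at every point.
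\end{definition}

\begin{theorem}\label{thm:main}
Let $\alpha\in(0,1)$ and $\lambda>0$. The following are equivalent.

{\rm(a)} $J_\alpha<\infty$.

{\rm(b)} Equation \eqref{eq:main} has a classical solution for every
$f\in C^\alpha_b(X)$.

{\rm(c)} The operator $D^2R_\lambda f(0)$ is of trace class for every
$f\in C^\alpha_b(X)$.

If these conditions hold, then the classical solution $u$ is unique, it
equals $R_\lambda f$, and for all $x\in X$ and $h\in H\setminus\{0\}$
\begin{equation}\label{eq:schauder}
\lambda^{\alpha/2}\|D^2u(x)\|_1
+\frac{\|D^2u(x+h)-D^2u(x)\|_1}{|h|^\alpha}
\le C(\alpha)J_\alpha[f]_\alpha .
\end{equation}
The best constant in front of $[f]_\alpha$ in \eqref{eq:schauder} is at least
$J_\alpha/C(\alpha)$.
\end{theorem}

We derive this theorem in Section \ref{sec:proof} from the next one.

\begin{theorem}\label{thm:est}
{\rm(i)} Suppose that $J_\alpha<\infty$, $f\in C^\alpha_b(X)$ and $t>0$.
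Then $D^2P_tf$ is a continuous map from $X$ to $S_1$, and for $x\in X$,
$h\in H$
\begin{gather}
\|D^2P_tf(x)\|_1\le C(\alpha)J_\alpha\,t^{\alpha/2-1}[f]_\alpha,
\label{eq:up1}\\
\|D^2P_tf(x+h)-D^2P_tf(x)\|_1
\le C(\alpha)J_\alpha\,t^{\alpha/2-3/2}|h|\,[f]_\alpha.\label{eq:up2}
\end{gather}

{\rm(ii)} Let $\nu$ satisfy \eqref{eq:nu}. Denote by $M_\nu$ the supremum of
$\|D^2P_\nu f(0)\|_1$ over all Lipschitz functions $f$ with $[f]_\alpha\le1$
and $|f|\le\sigma^\alpha$. Then, whether or not $J_\alpha$ is finite,
$$
J_\alpha\le C(\alpha,\nu)M_\nu .
$$
\end{theorem}

Point masses $\nu$ are allowed, so the same criterion governs the Cauchy
problem for the heat equation.

\begin{corollary}\label{cor:hilbert}
Let $X$ be a Hilbert space, and let $q_1\ge q_2\ge\dots$ be the eigenvalues
of the covariance operator of $G$. Then $J_\alpha$ is comparable, with
constants depending only on $\alpha$, to
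$$
\sum_kk^{-1/2}q_k^{\alpha/2}.
$$
Hence {\rm(b)} and {\rm(c)} hold if and only if this series converges.
\end{corollary}

The corollary is also proved in Section \ref{sec:proof}.

\begin{example}\label{ex:log}
Take $q_k=k^{-1}\log^{-2}(k+1)$. Then $J_\alpha=\infty$ for all $\alpha<1$.
There is even a single $f$, belonging to $C^\alpha_b(X)$ for \emph{all}
$\alpha<1$, with $D^2R_1f(0)\notin S_1$. Otherwise $\|D^2R_1f(0)\|_1$ would be
a finite lower semicontinuous seminorm on the Fr\'echet space
$\bigcap_\alpha C^\alpha_b(X)$. By Baire's theorem it would be dominated by
one of the H\"older norms, contrary to Theorem \ref{thm:est}\,(ii).
\end{example}

\begin{example}\label{ex:wiener}
Let $G$ be Brownian motion in $X=\{x\in C[0,1]:x(0)=0\}$, with the sup norm.
Identify $H$ with $L_2(0,1)$ by differentiation. Then $K$ consists of the
functions $s\mapsto\mu((s,1])$, where $\mu$ is a signed measure of total
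variation at most one. For this ball of functions of bounded variation,
$\log\cN(\varepsilon)$ has exact order $1/\varepsilon$ as $\varepsilon\to0$
\cite{BS}. Thus \emph{on the classical Wiener space, equation \eqref{eq:main}
is classically solvable for all $f\in C^\alpha_b(X)$ if and only if
$\alpha>1/2$}.
\end{example}

\begin{remark}
More generally, suppose that $-\log P(\|G\|\le\varepsilon)$ has exact order
$\varepsilon^{-\beta}$ for some $\beta>0$. By \cite{KL} and \cite{LL}, the
metric entropy in $X$ of the unit ball of $H$ then has exact order
$\varepsilon^{-2\beta/(2+\beta)}$. By the duality theorem of \cite{AMS}, so
does $\log\cN(\varepsilon)$. The criterion becomes $\alpha>\beta/(2+\beta)$.
\end{remark}

\section{Proof of Theorem \ref{thm:est}\,(i)}\label{sec:upper}

We use the following classical facts; see \cite[Chapters 7 and 8]{Ve}. If
$S\subset H$ is finite and its points are at mutual distances at least
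$\rho$, then
\begin{equation}\label{eq:sud}
\kappa\rho\sqrt{\log\#S}\le\E\max_{\xi\in S}(\xi,G)
\le\sqrt{2\log\#S}\,\max_{\xi\in S}|\xi|.
\end{equation}
The left inequality is Sudakov's, and $\kappa\in(0,1]$ is an absolute
constant. The right one needs no separation. Next, put
$$
K_\varepsilon=\{\xi\in K:|\xi|\le\varepsilon\},\qquad
w(\varepsilon)=\E\sup_{\xi\in K_\varepsilon}(\xi,G).
$$
The function $w$ is nondecreasing and bounded by $\E\|G\|$. For $A$ as in
\eqref{eq:dual}, the inequalities of Sudakov--Fernique and of Dudley give
\begin{equation}\label{eq:sf}
\E\sup_{\xi\in K_\varepsilon}(\xi,AG)\le w(\varepsilon)
\le C\int_0^\varepsilon\sqrt{\log\cN(r)}\,dr .
\end{equation}

\begin{lemma}\label{lem:W}
The integral $J_\alpha$ is comparable, with constants depending only on
$\alpha$, to
$$
W_\alpha=\int_0^\infty\varepsilon^{\alpha-2}w(\varepsilon)\,d\varepsilon .
$$
\end{lemma}

\begin{proof}
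By \eqref{eq:sf} and Fubini's theorem, $W_\alpha\le CJ_\alpha/(1-\alpha)$.

Conversely, if $\xi_0$ lies in the intersection of $K$ with a ball of radius
$\varepsilon$, then this intersection is contained in $\xi_0+2K_\varepsilon$.
Apply \eqref{eq:sud} to a maximal $\varepsilon/2$-separated subset of
$2K_\varepsilon$. We find that $2K_\varepsilon$ is covered by at most
$\exp(Cw^2(\varepsilon)/\varepsilon^2)$ balls of radius $\varepsilon/2$. Hence
$$
\sqrt{\log\cN(\varepsilon/2)}\le\sqrt{\log\cN(\varepsilon)}
+Cw(\varepsilon)/\varepsilon .
$$
Since $\cN(\varepsilon)=1$ for $\varepsilon\ge\sigma$, iteration yields
$$
\sqrt{\log\cN(\varepsilon)}\le
C\sum_{j\ge1}\frac{w(2^j\varepsilon)}{2^j\varepsilon},
\qquad J_\alpha\le C\sum_{j\ge1}2^{-j\alpha}W_\alpha .\qedhere
$$
\end{proof}

\begin{lemma}\label{lem:lip}
If $F$ is $1$-Lipschitz on $X$ and $|F|\le\varepsilon$, then
$\|D^2P_1F(x)\|_1\le2w(\varepsilon)$ for all $x$.
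\end{lemma}

\begin{proof}
Let $V=DP_{1/2}F$. The function $P_{1/2}F$ is $1$-Lipschitz, so
$|(V,h)|\le\|h\|$ for $h\in H$. This means that $V\in K$. Also
$|V|\le\sqrt2\,\varepsilon$ by \eqref{eq:hs}. Thus $V$ takes values in
$\sqrt2K_\varepsilon$. Since $(DP_1F,h)=P_{1/2}(V,h)$, formulas \eqref{eq:d1}
and \eqref{eq:sf} show that, for $A$ as in \eqref{eq:dual},
$$
\tr(AD^2P_1F(x))=\sqrt2\,\E\big(V(x+G/\sqrt2),AG\big)
\le2w(\varepsilon).\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:est}\,{\rm(i)}]
We may assume that $[f]_\alpha=1$. For $s>0$ set
$$
f_s(x)=\inf_{y\in X}\big(f(y)+s^{\alpha-1}\|x-y\|\big).
$$
This function is $s^{\alpha-1}$-Lipschitz and $0\le f-f_s\le s^\alpha$.
Moreover, $f_s\to\inf f$ pointwise and boundedly as $s\to\infty$. It follows
that
\begin{equation}\label{eq:series}
f=\inf f+2\sum_{j\in\bZ}2^{j(\alpha-1)}F_j,\qquad
F_j=\tfrac12\,2^{j(1-\alpha)}(f_{2^j}-f_{2^{j+1}}),
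\end{equation}
where $F_j$ is $1$-Lipschitz and $|F_j|\le2^j$. The partial sums converge
pointwise and boundedly, so by \eqref{eq:hs} we may apply $D^2P_1$ term by
term, with convergence in $S_2$. Lemmas \ref{lem:lip} and \ref{lem:W} give
$$
\|D^2P_1f(x)\|_1\le4\sum_j2^{j(\alpha-1)}w(2^j)\le CW_\alpha
\le C(\alpha)J_\alpha .
$$
Applying Lemma \ref{lem:lip} to $(F_j(\cdot+y)-F_j)/2$, we also get
$$
\|D^2P_1f(x+y)-D^2P_1f(x)\|_1
\le8\sum_j2^{j(\alpha-1)}w\big(\min(2^j,\|y\|)\big).
$$
As $W_\alpha<\infty$, we have $w(0+)=0$, and the right-hand side tends to zero
with $\|y\|$ by dominated convergence. This proves \eqref{eq:up1} and the
continuity for $t=1$. The case of general $t$ follows on replacing $f$ with
$f(\sqrt t\,\cdot)$.

Finally, take $A$ as in \eqref{eq:dual} and put $\psi=\tr(AD^2P_{t/2}f)$.
Then $\tr(AD^2P_tf)=P_{t/2}\psi$. We obtain \eqref{eq:up2} by using the first
inequality in \eqref{eq:hs} for $\psi$ and bounding $\psi$ by \eqref{eq:up1}.
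\end{proof}

\section{Proof of Theorem \ref{thm:est}\,(ii)}\label{sec:lower}

Fix $\delta=\kappa/400$, with $\kappa$ from \eqref{eq:sud}. For a
finite-dimensional subspace $E\subset H$, let $g_E$ be a standard Gaussian
vector in $E$. All distances in this section are taken in $H$.

\begin{definition}
A pair $(n,r)$, where $n\ge1$ is an integer and $r>0$, is \emph{admissible}
if there is an $n$-dimensional subspace $E\subset H$ such that
\begin{equation}\label{eq:adm}
\E\dist^2\big(rn^{-1/2}g_E,K\big)\le\delta^2r^2 .
\end{equation}
\end{definition}

The proof has three steps. Each admissible pair yields a copy of the example
of Section \ref{sec:example}. There are enough admissible pairs to account for
all of $J_\alpha$. Copies on different scales can be added without
cancellation.

\begin{lemma}\label{lem:test}
Let \eqref{eq:adm} hold with $n\ge2$. Then $K$ contains
$2^{\lfloor n/2\rfloor}$ points at mutual distances at least $r/32$.
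Furthermore, there are a $1$-Lipschitz function $F$ on $X$ with $|F|\le r$,
and a symmetric operator $A$ with range in $E$ and $\|A\|_{\rm op}\le1$, such
that $T=D^2P_\nu F(0)$ satisfies
\begin{equation}\label{eq:test}
\tr(AT)\ge c_1r\sqrt n,\qquad\|T\|_2\le C_1r .
\end{equation}
The positive constants $c_1$ and $C_1$ depend only on $\nu$.
\end{lemma}

\begin{proof}
Put $m=\lfloor n/2\rfloor$, so that $n/4\le m\le n/2$. Choose orthogonal
$m$-dimensional subspaces $E_+,E_-$ of $E$. Let $A$ be equal to $\pm I$ on
$E_\pm$ and to zero on the orthogonal complement of $E_+\oplus E_-$.

The function $\dist^2(\cdot,K)$ is convex. By Jensen's inequality,
\eqref{eq:adm} remains true with $g_{E_\pm}$ in place of $g_E$. By Chebyshev's
inequality, the set
$$
\Gamma_\pm=\{y\in E_\pm:\ |y|\le2\sqrt m,\ \dist(rn^{-1/2}y,K)\le2\delta r\}
$$
has standard Gaussian measure at least $1/2$ in $E_\pm$. The unit ball of
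$\bR^m$ has volume at most $(2\pi e/m)^{m/2}$, so any ball of radius
$\sqrt m/8$ has Gaussian measure at most $(\sqrt e/8)^m\le4^{-m}$. Hence fewer
than $2^m$ such balls cannot cover $\Gamma_\pm$, and $\Gamma_\pm$ contains
$2^m$ points at mutual distances at least $\sqrt m/8$.

Multiply these points by $rn^{-1/2}$ and replace each with the nearest point
of $K$. We get sets $S_\pm\subset K$ of $2^m$ points whose mutual distances are
at least $r/16-4\delta r\ge r/32$. This proves the first assertion. Since
$I\mp A$ vanishes on $E_\pm$ and has norm at most $2$, we also have
\begin{equation}\label{eq:S}
|\xi|\le2r,\qquad|(I\mp A)\xi|\le4\delta r\qquad\text{for }\xi\in S_\pm .
\end{equation}

Set $\phi_\pm(x)=\max_{\xi\in S_\pm}\xi(x)$ and $\mu_\pm=\E\phi_\pm(G)$. By
\eqref{eq:sud}, \eqref{eq:S} and the choice of $\delta$,
\begin{equation}\label{eq:mu}
\mu_\pm\ge\frac{\kappa r}{32}\sqrt{m\log2},\qquad
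\E\max_{\xi\in S_\pm}((I\mp A)\xi,G)\le4\delta r\sqrt{2m\log2}
\le\frac{\mu_\pm}2 .
\end{equation}
Define
$$
\Phi=r\sqrt m\,\Big(\frac{\phi_+}{\mu_+}-\frac{\phi_-}{\mu_-}\Big),
\qquad Y=(D\Phi(G),AG).
$$
These quantities involve only the finitely many Gaussian coordinates in the
span of $E$, $S_+$ and $S_-$. The function $\Phi$ is positively homogeneous
of degree one and $C$-Lipschitz on $X$. Moreover, $|D\Phi|\le Cr$ and
$\E\Phi(G)=0$. The Gaussian Poincar\'e inequality
$\Var\Phi(G)\le\E|D\Phi(G)|^2$ and the equality $\E|AG|^2=2m$ give
\begin{equation}\label{eq:var}
\E\Phi^2(G)\le Cr^2,\qquad\E Y^2\le Cr^2m .
\end{equation}
Almost surely $\xi_\pm=D\phi_\pm(G)$ is the point of $S_\pm$ at which the
maximum is attained, and
$$
\pm(\xi_\pm,AG)=\phi_\pm(G)-((I\mp A)\xi_\pm,G).
$$
Therefore \eqref{eq:mu} implies that $\E Y\ge r\sqrt m$.

Now take $L>0$ and put $F=\max(-Lr,\min(\Phi,Lr))$. We use \eqref{eq:d2},
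integrate by parts once, and then use the homogeneity of $\Phi$ and
\eqref{eq:var}. This yields
\begin{align*}
\tr(AD^2P_tF(0))&=t^{-1/2}\,\E\big[YI_{\sqrt t|\Phi(G)|<Lr}\big]\\
&\ge t^{-1/2}\,\E Y-\frac{\E|Y\Phi(G)|}{Lr}
\ge r\sqrt m\,\Big(t^{-1/2}-\frac{C_0}{L}\Big)
\end{align*}
with an absolute constant $C_0$. The number $\beta=\int t^{-1/2}\nu(dt)$ is
positive, and it is finite by \eqref{eq:nu}. With $L=2C_0/\beta$ we get
$\tr(AT)\ge\beta r\sqrt m/2$. Next, $|F(\sqrt t\,G)|\le\sqrt t\,|\Phi(G)|$, so
\eqref{eq:hs} and \eqref{eq:var} give $\|T\|_2\le C\beta r$. It remains to
divide $F$ by a constant depending only on $\nu$.
\end{proof}

Let $d(r)$ be the largest $n$ for which $(n,r)$ is admissible, and put
$d(r)=0$ if there is no such $n$. This number is finite by the first assertion
of Lemma \ref{lem:test} and the compactness of $K$. The function $d$ is
nonincreasing, because $\dist(\tau z,K)\le\tau\dist(z,K)$ for $\tau\in(0,1)$.
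Also \eqref{eq:adm} implies $r\le\sigma+\delta r$, so $d(r)=0$ for $r>2\sigma$.

\begin{lemma}\label{lem:linear}
We have
$$
W_\alpha\le C(\alpha)\int_0^\infty r^{\alpha-1}\sqrt{d(r)}\,dr .
$$
\end{lemma}

\begin{proof}
Fix an integer $k$ such that $\theta=k/(k+1)>\alpha$, and let $z_l=l/k$ for
$l=0,\dots,k$. Solving a Vandermonde system, we find numbers $a_l$ with
$$
\sum_la_lz_l=1,\qquad\sum_la_lz_l^i=0\quad\text{for }i=0,2,3,\dots,k .
$$
Put $\Lambda=\sum_l|a_l|\ge1$. Also put $b_n=\sup\{r:d(r)\ge n\}$, where
$\sup\emptyset=0$.

Fix $\varepsilon>0$. Choose a finite set $S\subset K_\varepsilon$ such that
$\phi(y)=\max_{\xi\in S}(\xi,y)$ satisfies $\E\phi(g)\ge w(\varepsilon)/2$.
Here $g$ is a standard Gaussian vector in the span $H_0$ of $S$. The field
$V=D\phi$ is defined almost everywhere on $H_0$ and takes values in $S$. Let
$$
V=\sum_{i\ge0}V^{(i)}
$$
be its orthogonal expansion into Hermite polynomials of degree $i$. Then
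$V^{(1)}(y)=My$, where $M=\E[V(g)\otimes g]$. The matrix $M$ is the Hessian at
zero of the convex function $\E\phi(\cdot+g)$, so it is symmetric and
nonnegative. Let $s_1\ge s_2\ge\dots$ be its eigenvalues and $e_1,e_2,\dots$
the corresponding orthonormal eigenvectors. By Euler's identity and Bessel's
inequality,
\begin{equation}\label{eq:eig}
\sum_ns_n=\E\phi(g)\ge w(\varepsilon)/2,\qquad\sum_ns_n^2\le\varepsilon^2 .
\end{equation}

Fix $n$ with $s_n>0$ and put $\tau=s_n\sqrt n/\varepsilon$. By \eqref{eq:eig},
$\tau\le1$. We claim that
\begin{equation}\label{eq:claim}
\tau\le C(\alpha)(b_n/\varepsilon)^\theta .
\end{equation}

For $\rho\in[0,1]$ Mehler's formula reads
$$
V_\rho(y):=\E V\big(\rho y+\sqrt{1-\rho^2}\,g\big)=\sum_i\rho^iV^{(i)}(y).
$$
Since $K$ is convex, $V_\rho$ takes values in $K$. Define $\rho\in(0,1)$ by
$\Lambda\rho^k=\delta\tau$ and set
$$
U=\Lambda^{-1}\sum_la_lV_{\rho z_l}.
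$$
Since $K$ is also symmetric, $U$ takes values in $K$. In the expansion of $U$
the coefficient of $V^{(1)}$ is $\rho/\Lambda$. The other coefficients with
$i\le k$ vanish, and those with $i>k$ are at most $\rho^{k+1}$ in absolute
value. Hence
\begin{equation}\label{eq:U}
\big(\E|U(g)-(\rho/\Lambda)Mg|^2\big)^{1/2}\le\rho^{k+1}\varepsilon .
\end{equation}

One more averaging makes the linear part a multiple of a projection. Let $E$
be the span of $e_1,\dots,e_n$. Define an operator $Z$ on $H_0$ by
$Ze_i=(s_n/s_i)e_i$ for $i\le n$ and $Ze_i=0$ for $i>n$. For $y\in E$ put
$$
\tilde U(y)=\E U\big(Zy+(I-Z^2)^{1/2}g\big)\in K .
$$
If $g_E$ is independent of $g$, then $Zg_E+(I-Z^2)^{1/2}g$ is standard Gaussian
in $H_0$. Also $MZy=s_ny$ for $y\in E$. By \eqref{eq:U} and Jensen's
inequality,
$$
\big(\E|\tilde U(g_E)-(\rho/\Lambda)s_ng_E|^2\big)^{1/2}
\le\rho^{k+1}\varepsilon .
$$
Put $r=\rho\tau\varepsilon/\Lambda$. Then $(\rho/\Lambda)s_n=rn^{-1/2}$ and
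$\rho^{k+1}\varepsilon=\delta r$, so $(n,r)$ is admissible. Thus
$$
b_n\ge r=\Lambda^{-1}(\delta/\Lambda)^{1/k}\,\varepsilon\,\tau^{1/\theta},
$$
which is \eqref{eq:claim}.

From \eqref{eq:eig}, \eqref{eq:claim} and $\tau\le1$ we obtain, for every
$\varepsilon>0$,
$$
w(\varepsilon)\le C(\alpha)\,\varepsilon\sum_nn^{-1/2}
\min\big(1,(b_n/\varepsilon)^\theta\big).
$$
Multiply by $\varepsilon^{\alpha-2}$ and integrate. Because $\theta>\alpha$,
the result is
$$
W_\alpha\le C(\alpha)\sum_nn^{-1/2}b_n^\alpha
=C(\alpha)\,\alpha\int_0^\infty r^{\alpha-1}\sum_{n:\,b_n>r}n^{-1/2}\,dr .
$$
If $b_n>r$, then $n\le d(r)$. So the last sum is at most $2\sqrt{d(r)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:est}\,{\rm(ii)}]
Constants may now depend on $\alpha$ and $\nu$. First take $\xi\in K$ with
$|\xi|=\sigma$ and put $f(x)=\frac12\sigma^\alpha\cos(\xi(x)/\sigma)$. Then
$[f]_\alpha\le1$ and $P_tf=e^{-t/2}f$. Consequently
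\begin{equation}\label{eq:first}
\sigma^\alpha\le CM_\nu .
\end{equation}

Let $d_j=d(2^{-j}\sigma)$ for $j\ge0$. This sequence is nondecreasing. Lemmas
\ref{lem:W} and \ref{lem:linear} give
$$
J_\alpha\le C\sum_{j\ge0}(2^{-j}\sigma)^\alpha\sqrt{d_j}.
$$
Put $B=1+(4C_1/c_1)^2$. Let $j_1$ be the first $j$ with $d_j\ge2$, and let
$j_{i+1}$ be the first $j$ with $d_j\ge Bd_{j_i}$. This sequence may be finite
or empty. Write $r_i=2^{-j_i}\sigma$ and $n_i=d_{j_i}$. From $j_i$ until the
next selected index, if there is one, we have $d_j<Bn_i$. Summing geometric
series, we get
\begin{equation}\label{eq:sparse}
J_\alpha\le C\sigma^\alpha+C\sum_ir_i^\alpha\sqrt{n_i}.
\end{equation}

Let $E_i$, $F_i$, $A_i$, $T_i$ correspond to the pair $(n_i,r_i)$ as in Lemma
\ref{lem:test}. Let $\Pi_i$ be the orthogonal projection onto $E_1+\dots+E_i$,
with $\Pi_0=0$, and put
$$
A_i'=(I-\Pi_{i-1})A_i(I-\Pi_{i-1}).
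$$
The range of $A_i'$ lies in that of $\Pi_i-\Pi_{i-1}$. So the $A_i'$ are
symmetric contractions of finite rank with mutually orthogonal ranges. The rank
of $\Pi_{i-1}$ is at most $n_i/(B-1)$, whence
$$
\|A_i-A_i'\|_2\le2\|\Pi_{i-1}\|_2\le\frac{c_1}{2C_1}\sqrt{n_i}.
$$
Together with \eqref{eq:test}, this shows that
\begin{equation}\label{eq:diag}
\tr(A_i'T_i)\ge\tfrac12c_1r_i\sqrt{n_i}.
\end{equation}

For a finite $l$ and signs $\eta_i=\pm1$, define
$$
f_\eta=\sum_{i\le l}\eta_ir_i^{\alpha-1}F_i,\qquad
A_\eta=\sum_{i\le l}\eta_iA_i' .
$$
Then $\|A_\eta\|_{\rm op}\le1$ and $f_\eta$ is Lipschitz. The numbers
$r_i/\sigma\le1$ are distinct powers of $2$. Hence, uniformly in $l$ and $\eta$,
we have $|f_\eta|\le C\sigma^\alpha$ and
$$
|f_\eta(x)-f_\eta(y)|\le\sum_ir_i^{\alpha-1}\min(2r_i,\|x-y\|)
\le C\|x-y\|^\alpha .
$$
By \eqref{eq:dual} it follows that $\tr(A_\eta D^2P_\nu f_\eta(0))\le CM_\nu$.
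Average this inequality over all choices of signs. The mixed terms disappear,
and \eqref{eq:diag} gives
$$
\tfrac12c_1\sum_{i\le l}r_i^\alpha\sqrt{n_i}
\le\sum_{i\le l}r_i^{\alpha-1}\tr(A_i'T_i)\le CM_\nu .
$$
Since $l$ is arbitrary, the assertion follows from \eqref{eq:first} and
\eqref{eq:sparse}.
\end{proof}

\section{Proofs of Theorem \ref{thm:main} and Corollary \ref{cor:hilbert}}
\label{sec:proof}

The following fact is standard. We include its short proof.

\begin{lemma}\label{lem:gen}
Let $u\in\cD$ and let $f$ be bounded and continuous. Then $u$ satisfies
\eqref{eq:main} if and only if $u=R_\lambda f$.
\end{lemma}

\begin{proof}
Let $\Pi_n$ be the projection onto the span of the first $n$ vectors of an
orthonormal basis of $H$. Then $\Pi_nG\to G$ in $X$ almost surely; see
\cite{Bo}. The finite-dimensional heat equation gives
$$
\E u(x+\sqrt t\,\Pi_nG)-u(x)
=\frac12\int_0^t\E\tr\big(\Pi_nD^2u(x+\sqrt s\,\Pi_nG)\big)\,ds .
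$$
By dominated convergence, $P_tu-u=\frac12\int_0^tP_s\Delta u\,ds$. Taking
Laplace transforms, we get $u=R_\lambda(\lambda u-\frac12\Delta u)$. It remains
to note that $R_\lambda$ is injective on bounded continuous functions. Indeed,
$f$ is the pointwise limit of $t^{-1}(1-e^{-\lambda t}P_t)R_\lambda f$ as
$t\downarrow0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume (a) and put $u=R_\lambda f$. By Theorem \ref{thm:est}\,(i) and dominated
convergence, $u\in\cD$. By Lemma \ref{lem:gen}, it is the unique classical
solution. Estimate \eqref{eq:schauder} follows from \eqref{eq:up1} and
\eqref{eq:up2}, because
$$
\int_0^\infty e^{-\lambda t}t^{\alpha/2-1}\,dt=C(\alpha)\lambda^{-\alpha/2},
\qquad
\int_0^\infty t^{\alpha/2-1}\min\Big(1,\frac{|h|}{\sqrt t}\Big)\,dt
=C(\alpha)|h|^\alpha .
$$
Thus (a) implies (b). By Lemma \ref{lem:gen}, (b) implies (c).

Assume (c). The map $f\mapsto D^2R_\lambda f(0)$ is bounded from
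$C^\alpha_b(X)$ to $S_2$. By the closed graph theorem it is then bounded as a
map to $S_1$. So $M_\nu<\infty$ for $\nu(dt)=\lambda e^{-\lambda t}dt$, and (a)
follows from Theorem \ref{thm:est}\,(ii).

For $\lambda=1$, the lower bound on the best constant is also contained in
Theorem \ref{thm:est}\,(ii). For other $\lambda$ put
$\tilde f=f(\cdot/\sqrt\lambda)$. Then $D^2R_\lambda f(0)=D^2R_1\tilde f(0)$ and
$[\tilde f]_\alpha=\lambda^{-\alpha/2}[f]_\alpha$, which reduces the claim to
$\lambda=1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:hilbert}]
In a suitable orthonormal basis of $H$ we have
$K=\{\xi:\sum_k\xi_k^2/q_k\le1\}$. Let
$n(\varepsilon)=\#\{k:q_k>\varepsilon^2\}$. The set $K_\varepsilon$ contains a
centered ball of radius $\varepsilon$ and dimension $n(\varepsilon)$. This
gives the first inequality in
$$
C^{-1}\varepsilon\sqrt{n(\varepsilon)}\le w(\varepsilon)
\le\varepsilon\sqrt{n(\varepsilon)}
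+\sum_{j\ge0}2^{-j}\varepsilon\sqrt{n(2^{-j-1}\varepsilon)} .
$$
For the second, split the coordinates into the group where
$\sqrt{q_k}>\varepsilon$ and the groups where
$2^{-j-1}\varepsilon<\sqrt{q_k}\le2^{-j}\varepsilon$. The corresponding
components of $\xi\in K_\varepsilon$ have lengths at most $\varepsilon$ and
$2^{-j}\varepsilon$.

Since $\sum_j2^{-j(1-\alpha)}<\infty$, it follows that $W_\alpha$ is comparable
to $\int_0^\infty\varepsilon^{\alpha-1}\sqrt{n(\varepsilon)}\,d\varepsilon$. Now
use $\sqrt n\le\sum_{k\le n}k^{-1/2}\le2\sqrt n$, Fubini's theorem and Lemma
\ref{lem:W}.
\end{proof}

\section{Extensions to other operators and norms}\label{sec:ext}

\begin{remark}
The resolvent of the Ornstein--Uhlenbeck operator considered in \cite{CL} is
$$
u(x)=\int_0^\infty e^{-\lambda t}\,
\E f\big(e^{-t}x+\sqrt{1-e^{-2t}}\,G\big)\,dt .
$$
The substitution $s=1-e^{-2t}$ gives
$$
D^2u(x)=\frac12\int_0^1(1-s)^{\lambda/2}(D^2P_sf)(\sqrt{1-s}\,x)\,ds .
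$$
By Theorem \ref{thm:est} and the closed graph theorem, this Hessian is of trace
class for all $x\in X$ and $f\in C^\alpha_b(X)$ if and only if
$J_\alpha<\infty$.
\end{remark}

\begin{remark}
Estimates \eqref{eq:up1} and \eqref{eq:up2} are convex and translation
invariant. The averaging method of Krylov and Priola \cite{KP} therefore
carries them over to larger operators with the same constants. Let $Z_t$ be any
c\`adl\`ag process in $X$. Let $f(t,x)$ be bounded and Borel with
$[f(t,\cdot)]_\alpha\le1$, and put
$$
u(t,x)=\E\int_0^t\big(P_{t-s}f(s,\cdot)\big)(x+Z_t-Z_s)\,ds .
$$
If $J_\alpha<\infty$, then estimating for each path of $Z$ and averaging gives
$$
t^{-\alpha/2}\|D^2u(t,x)\|_1
+|h|^{-\alpha}\|D^2u(t,x+h)-D^2u(t,x)\|_1\le C(\alpha)J_\alpha .
$$
When $Z$ has independent increments with generators $\mathcal A_t$, the
function $u$ is the mild solution of
$\partial_tu=\frac12\Delta u+\mathcal A_tu+f$ with zero initial value. Compound
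Poisson processes give difference operators $\mathcal A_t$. Gaussian processes
give the equations $\partial_tu=\frac12\tr(a(t)D^2u)+f$ with bounded measurable
symmetric $a(t)\ge I$, and the constant does not depend on $a$.
\end{remark}

\begin{remark}
On every $X$, the Hilbert--Schmidt property can be improved to
$$
D^2R_\lambda f(x)\in S_p\qquad\text{for all }f\in C^\alpha_b(X)
\text{ and }p>\frac2{1+\alpha}.
$$
Indeed, the functions $F_j$ in \eqref{eq:series} satisfy
$\|D^2P_1F_j\|_1\le2\E\|G\|$ and $\|D^2P_1F_j\|_2\le\sqrt2\,2^j$. For $j>0$ use
the first bound. For $j\le0$ and $p\le2$ use
$\|T\|_p\le\|T\|_1^{2/p-1}\|T\|_2^{2-2/p}$. The resulting series converges when
$1+\alpha>2/p$, and we conclude by scaling and integrating in $t$.

The threshold $2/(1+\alpha)$ cannot be lowered. In Example \ref{ex:log}, the
set $K$ contains a centered $n$-dimensional ball of radius $\sqrt{q_n}$. The
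inequality $(a-b)_+\le a^2/(4b)$ then shows that $(n,r)$ is admissible for
$r=\delta\sqrt{q_n}$. With $F$ from Lemma \ref{lem:test}, the functions
$f=r^{\alpha-1}F$ are bounded in $C^\alpha_b(X)$, while \eqref{eq:test} gives
$$
\|D^2R_1f(0)\|_p\ge c_1r^\alpha n^{1/p-1/2}.
$$
For $1\le p<2/(1+\alpha)$ the right-hand side is unbounded in $n$. By the closed
graph theorem, $D^2R_1f(0)\notin S_p$ for some $f\in C^\alpha_b(X)$.
\end{remark}

\end{document}
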